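\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}

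\begin{document}

\title{Sharp Entanglement Entropy Bounds in the Spin-$J$ XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every spin $J\in\N/2$, every anisotropy $\Delta>1$ and every energy $E$, we find the optimal prefactor in the logarithmically corrected area law for states of the XXZ chain with energy at most $E$. For $J\geq1$, it equals $(\lceil E/g\rceil-2)_+$, where $g=2J(1-1/\Delta)$. For $J=1/2$, the same formula holds if $\Delta<5/3$, and a different one, governed by kinks, holds if $\Delta\geq5/3$. Outside a discrete set of energies, we determine the maximal entanglement entropy up to a bounded error, uniformly in the length of the chain and the position of the cut.

This improves on upper bounds of Fischbacher and Ogunkoya \cite{FO}, who assumed $\Delta>2J$, and of Abdul-Rahman, Fischbacher and Stolz \cite{ARFS}, who treated $J=1/2$.
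\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine how much bipartite entanglement a state of bounded energy can carry in the Ising phase of the spin-$J$ XXZ chain. Let $\cE_{\max}(E,\ell,L)$ be the supremum of the entanglement entropy (EE) between the first $\ell$ sites of a chain of length $L$ and the remaining sites. The supremum runs over all non-negative background potentials and all states in the spectral subspace of the interval $[0,E]$.

Logarithmic upper bounds of this kind originate with Beaud and Warzel \cite{BW}, who considered the droplet spectrum for $J=1/2$. For the same spin, Abdul-Rahman, Fischbacher and Stolz \cite{ARFS} obtained the leading term $(2K-1)\log\ell$ for $E<(K+1)(1-1/\Delta)$, and showed that it is optimal in the Ising limit $\Delta=\infty$. For general $J$, Fischbacher and Ogunkoya \cite{FO} proved that
\begin{equation}\label{eq:FO}
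\limsup_{\ell\to\infty}\,\limsup_{L\to\infty}\,\frac{\cE_{\max}(E,\ell,L)}{\log\ell}\leq2\lfloor K/J\rfloor-2
\quad\mbox{for}\quad E<(K+1)\Big(1-\frac{2J}{\Delta}\Big),
\end{equation}
provided that $\Delta>2J$ and that $K\geq4J^2$ is an integer. At finite anisotropy, a logarithmic lower bound with a small prefactor is known for droplet eigenstates of the spin-$1/2$ ring with large $\Delta$ \cite{FSch}. See also \cite{FF} for the strip, and \cite{GA} for general thermodynamic bounds at fixed mean energy and their interpretation by quasiparticles.

We will show that, for all $\Delta>1$ and $E\geq0$, the left hand side of \eqref{eq:FO} is an explicit function of the energies of a slow magnon and of a kink,
\begin{equation}\label{eq:gkappa}
g:=2J\Big(1-\frac1\Delta\Big)\quad\mbox{and}\quad\kappa:=2J^2\sqrt{1-\Delta^{-2}}\:.
\end{equation}
With $t_+:=\max\{t,0\}$, it is equal to
\begin{equation}\label{eq:Gamma}
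\Gamma(E):=\begin{cases}
\big(\lceil E/g\rceil-2\big)_+&\mbox{if $J\geq1$, or if $J=\frac12$ and $\Delta<\frac53$,}\\[4pt]
\big(\lfloor\frac{E}{2\kappa}\rfloor+\lfloor\frac{E-g}{2\kappa}\rfloor\big)_+&\mbox{if $J=\frac12$ and $\Delta\geq\frac53$.}
\end{cases}
\end{equation}
For $J\geq1$ and in the range of \eqref{eq:FO}, this is at most $\lfloor K/(2J)\rfloor-1$, less than a quarter of the earlier bound. The condition $\Delta>1$ is optimal, since no logarithmic bound holds at $\Delta=1$.

The reason for \eqref{eq:Gamma} is as follows. Suppose that the energy suffices for $n$ well separated magnons and kinks. If $n-1$ of them are placed to the left of the cut, they have about $\ell^{n-1}$ states, which can be entangled with the states of the last one. Hence the prefactor should be $n-1$. As in \cite{ARFS,BW,FO}, our upper bound combines exponential decay in configuration space with a bound on R\'enyi entropies. The main differences are that we prove decay below the true break-up energies, and that we count only one position for each cluster of nearby domain walls.

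The paper is organized as follows:

In Section \ref{sec:2}, we recall the model and collect our tools: local operator inequalities (Lemma \ref{lem:local}), kink and droplet states (Lemmas \ref{lem:kink} and \ref{lem:droplet}), a decay estimate for spectral subspaces (Thm.\ \ref{thm:agmon}) and two entropy inequalities (Lemma \ref{lem:entropy}).

In Section \ref{sec:3}, we bound the energy needed to create $n+1$ separated clusters (Prop.\ \ref{prop:cluster}). Together with an estimate on Schmidt ranks (Lemma \ref{lem:rank}), this gives the upper bound (Prop.\ \ref{prop:upper}). We then construct states which attain it (Prop.\ \ref{prop:lower}). The energies at which $\Gamma$ jumps require separate arguments (Props.\ \ref{prop:magnonthr} and \ref{prop:kinkthr}). These results combine to give our main result (Thm.\ \ref{thm:main}).

\section{Previous Results and Preliminaries}\label{sec:2}

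Fix $J\in\{1/2,1,3/2,\dots\}$ and $1<\Delta<\infty$, and write $\Delta=\cosh\eta$ with $\eta>0$. Let $\Lambda_L=\{1,\dots,L\}$, let $S^1,S^2,S^3$ be the spin-$J$ matrices, and let $\cN_x=J-S^3_x$ be the number of particles at the site $x$. On $(\C^{2J+1})^{\otimes L}$, we consider
\begin{equation}
H_L=\sum_{x=1}^{L-1}h_x+\beta(\cN_1+\cN_L),\qquad
h_x=J^2-S^3_xS^3_{x+1}-\frac1\Delta\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\big).
\end{equation}
We allow any boundary field $\beta\geq g/2$. This covers both \cite{FO}, where $\beta=J$, and \cite{ARFS}, where $\beta=g/2$. We put $h_0:=\beta\cN_1$, $h_L:=\beta\cN_L$ and $h_x:=0$ for $x<0$ or $x>L$, as well as $\cN_x:=0$ for $x\notin\Lambda_L$.

For $n\in\N_0$, define the \emph{threshold energies}
\begin{equation}
T_n:=\min\{pg+2q\kappa:\ p,q\in\N_0,\ p+2q=n\}.
\end{equation}
Since $\kappa/g=J\sqrt{(\Delta+1)/(\Delta-1)}>1/2$, they are strictly increasing. There are two cases:
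\begin{itemize}
\item In the \emph{magnon regime} $\kappa>g$, we have $T_n=ng$.
\item In the \emph{kink regime} $\kappa\leq g$, we have $T_{2q}=2q\kappa$ and $T_{2q+1}=2q\kappa+g$. This regime occurs if and only if $J=1/2$ and $\Delta\geq5/3$.
\end{itemize}
Positive constants $c,C$ may depend on $J,\Delta,\beta$ and on the parameters $E,n,\alpha$ below. They never depend on $\ell$, $L$, the background potential or the state.

\subsection{The Hamiltonian as a Schr\"odinger-type operator}

Let $\MM_L$ be the set of configurations $\mm:\Lambda_L\to\{0,\dots,2J\}$, extended by zero to $\Z$, and let $\MM_L^N$ be the sector of configurations with $N$ particles. We write $\mm\sim\nn$ if $\nn$ arises from $\mm$ by one particle hopping to a neighboring site. The joint eigenbasis of the $\cN_x$ identifies the Hilbert space with $\ell^2(\MM_L)$. With $v(a,b):=J^2-(J-a)(J-b)$, one has (see \cite[Sec.\ 2.1]{FO})
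\begin{equation}\label{eq:schr}
\begin{split}
(H_Lf)(\mm)={}&\Big[\sum_{x=0}^Lv(\mm(x),\mm(x+1))+(\beta-J)(\mm(1)+\mm(L))\Big]f(\mm)\\
&-\frac1{2\Delta}\sum_{\nn\sim\mm}w(\mm,\nn)f(\nn).
\end{split}
\end{equation}
The weights are symmetric and satisfy $0<w\leq(J+\frac12)^2$. They equal $2J$ for a hop from a singly occupied site to an empty site.

We label bonds by their midpoints. The bond $x+\frac12$ is a \emph{defect} of $\mm$ if $(\mm(x),\mm(x+1))$ is neither $(0,0)$ nor $(2J,2J)$. The set of defects is denoted by $D(\mm)$; its cardinality is the quantity $B(\mm)$ of \cite{FO}. We have $v\geq J$ on defects and $v=0$ on all other bonds. A bond across which a particle hops is a defect both before and after the hop, and only its two neighbors can change their status. In particular, $\mm$ has at most $2|D(\mm)|$ neighbors.

The second inequality below is the positivity of the kink Hamiltonian, cf.\ \cite{ASW,KNS}.

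\begin{lemma}\label{lem:local}
We have
\begin{align}
h_x&\geq(1-1/\Delta)\,v(\cN_x,\cN_{x+1})&&\mbox{for all }x\in\Z,\label{eq:loc1}\\
h_x&\geq\pm\frac{\kappa}{2J}(\cN_{x+1}-\cN_x)&&\mbox{for }1\leq x<L.\label{eq:loc2}
\end{align}
In particular, $H_L\geq\frac g2|D|$.
\end{lemma}

\begin{proof}
For the boundary terms, \eqref{eq:loc1} is the assumption $\beta\geq g/2$. Let $1\leq x<L$ and assume first that $J=1/2$. All operators involved annihilate the two-site configurations $(0,0)$ and $(1,1)$. On the span of $(1,0)$ and $(0,1)$,
\begin{equation}\label{eq:matrices}
h_x-\Big(1-\frac1\Delta\Big)v=\frac1{2\Delta}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\quad
h_x\mp\kappa(\cN_{x+1}-\cN_x)=\frac1{2\Delta}\begin{pmatrix}e^{\pm\eta}&-1\\-1&e^{\mp\eta}\end{pmatrix},
\end{equation}
and these matrices are non-negative. For general $J$, realize each spin on the symmetric subspace of $2J$ spins $1/2$, and sum the spin-$1/2$ inequalities over the $(2J)^2$ pairs.
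\end{proof}

For $J=1/2$, we need two quantitative statements, which are proved in Appendix \ref{app}. The first concerns the kink states of \cite{ASW}.

\begin{lemma}\label{lem:kink}
Let $J=1/2$. On a chain of length $s\geq3$, the operator
\begin{equation}\label{eq:Hkink}
\sum_{x=1}^{s-1}h_x+\kappa(\cN_1+1-\cN_s)
\end{equation}
has, for each integer $N\in[s/3,2s/3]$, a normalized $N$-particle eigenvector with eigenvalue $\kappa$ in which the event $(\mm(1),\mm(s))\neq(0,1)$ has probability at most $Ce^{-\eta s/3}$.
\end{lemma}

The second concerns the $N$-particle Hamiltonian $H^N_\Z$ of the infinite spin-$1/2$ chain, acting on functions of the particle positions $x_1<\dots<x_N$. Part (a) is contained in \cite[Prop.\ 3.1]{NSS}.

\begin{lemma}\label{lem:droplet}
Let $J=1/2$.
\begin{itemize}
\item[(a)] If $N\geq2$, then $H_\Z^N\geq1-\Delta^{-2}=g+g/\Delta$.
\item[(b)] There is an integer $M\geq2$ such that for each $N=2k-1\geq3$ and $y\in\Z$, there is a unit vector $u_{N,y}$ supported in $\{y<x_k\leq y+M,\ x_N-x_1\leq(M+1)N\}$ with
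\[
\langle u_{N,y},H^N_\Z u_{N,y}\rangle\leq2\kappa-\tfrac\kappa2e^{-\eta N}.
\]
\end{itemize}
\end{lemma}

\subsection{Bounds on spectral projections}

A \emph{background potential} is an arbitrary function $W:\MM_L\to[0,\infty)$. Let $Q_E=Q_E(L,W)$ be the spectral projection of $H_L+W$ for $[0,E]$. It preserves each sector $\ell^2(\MM_L^N)$.

For $\chi=(\chi_i)_i:\MM_L\to\R^d$, let $|\nabla\chi|(\mm):=\max_{\nn\sim\mm}|\chi(\mm)-\chi(\nn)|$, with $\max\emptyset:=0$. We use the IMS localization formula \cite{CFKS} in the form
\begin{equation}\label{eq:IMS}
\sum_i\langle\chi_if,(H_L+W)\chi_if\rangle\leq\Re\langle|\chi|^2f,(H_L+W)f\rangle+C\langle f,|D|\,|\nabla\chi|^2f\rangle.
\end{equation}
Indeed, by \eqref{eq:schr}, the left hand side minus the first term on the right equals
\[
\frac1{4\Delta}\sum_\mm\sum_{\nn\sim\mm}w(\mm,\nn)|\chi(\mm)-\chi(\nn)|^2\,\overline{f(\mm)}f(\nn),
\]
and \eqref{eq:IMS} follows from $2|f(\mm)f(\nn)|\leq|f(\mm)|^2+|f(\nn)|^2$.

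The next result replaces the Combes--Thomas estimates of \cite{ARFS,BW,FO}. It is an Agmon-type estimate for spectral subspaces, in the spirit of \cite{G}. The rate $\sqrt\delta$ will be needed at the thresholds.

\begin{thm}\label{thm:agmon}
For each $E_*>0$ there is $c>0$ with the following property. Let $0\leq E\leq E_*$ and $0<\delta\leq1$. Let $\mathbf S\subset\MM_L$ be a union of sectors, and let $F:\mathbf S\to[0,\infty)$ satisfy $|\nabla F|\leq1$. Assume that $\langle f,H_Lf\rangle\geq(E+\delta)\|f\|^2$ for all $f$ supported in $\{\mm\in\mathbf S:F(\mm)>0\}$. Then, for every $W$ and every $\psi\in\ran Q_E$ supported in $\mathbf S$,
\[
\|e^{c\sqrt\delta F}\psi\|\leq2\|\psi\|.
\]
\end{thm}

\begin{proof}
Let $\|\psi\|=1$, $0<\mu\leq1$ and $\chi:=e^{\mu F}-1$. Then $\chi$ is supported in $\{F>0\}$, and $|\nabla\chi|^2\leq8\mu^2(\chi^2+1)$. For $t\geq0$, put $u:=e^{t(H_L+W-E)}\psi$ and $y(t):=\|\chi u\|^2$. We have $\|u\|\leq1$ and $\langle u,H_Lu\rangle\leq E$. By \eqref{eq:IMS}, $W\geq0$ and $|D|\leq\frac2gH_L$, there is $C_1\geq1$ such that
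\begin{align*}
\tfrac12y'(t)=\Re\langle\chi^2u,(H_L+W-E)u\rangle
\geq(1-C_1\mu^2)\langle\chi u,H_L\chi u\rangle-Ey(t)-C_1\mu^2E.
\end{align*}
Choose $\mu$ so that $C_1\mu^2(E_*+1)=\delta/2$. Since $\langle\chi u,H_L\chi u\rangle\geq(E+\delta)y(t)$, we obtain $y'\geq\delta(y-1)$. But $y$ is bounded on $[0,\infty)$, because $\MM_L$ is finite. Hence $y(0)\leq1$, and so $\|e^{\mu F}\psi\|\leq2$.
\end{proof}

\subsection{Entanglement entropy}

Let $1\leq\ell<L$, $\ell':=L-\ell$ and $\Lambda_\ell^c:=\Lambda_L\setminus\Lambda_\ell$. We view $\psi\in\ell^2(\MM_L)$ as a matrix whose rows and columns are indexed by the configurations in $\Lambda_\ell$ and $\Lambda_\ell^c$, respectively. Its rank $\rk\psi$ is the Schmidt rank. If $\|\psi\|=1$ and $p_1\geq p_2\geq\dots$ are the squares of the singular values, then the EE and the R\'enyi entropies of order $\alpha\in(0,1)$ are
\[
\cE(\psi)=-\sum_ip_i\log p_i\quad\mbox{and}\quad\cS_\alpha(\psi)=\frac1{1-\alpha}\log\sum_ip_i^\alpha.
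\]
The latter are non-increasing in $\alpha$ and satisfy $\cS_\alpha\geq\cE$. The quantity to be studied is
\[
\cE_{\max}(E,\ell,L):=\sup_{W\geq0}\ \sup\{\cE(\psi):\psi\in\ran Q_E(L,W),\ \|\psi\|=1\}.
\]
We will compare it with the logarithm of
\begin{equation}
\Phi_n=\Phi_n(\ell,L):=\max_{a\in\{0,\dots,n\}}\min\{\ell^a,(\ell')^{n-a}\}.
\end{equation}
Note that $\Phi_0=\Phi_1=1$, that $\Phi_n\leq\lambda^n$ for $\lambda:=\min\{\ell,\ell'\}$, and that
\begin{equation}\label{eq:PhilargeL}
\Phi_n=\ell^{n-1}\quad\mbox{if $n\geq1$ and $\ell'\geq\ell^{n-1}$.}
\end{equation}

We use two standard facts on singular values $s_i$, see \cite{Bh}. The first is Mirsky's inequality $\sum_i(s_i(\psi)-s_i(\phi))^2\leq\|\psi-\phi\|^2$. The second is that $\psi\mapsto\sum_is_i(\psi)^p$ is subadditive for $0<p\leq1$.

\begin{lemma}\label{lem:entropy}
Let $\|\psi\|=1$ and $d\in\N$.
\begin{itemize}
\item[(a)] If $\rk\phi\leq d$, then $\cE(\psi)\leq\log d+\|\psi-\phi\|^2\cS_{1/2}(\psi)+2$.
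\item[(b)] If all singular values of $\phi$ are at most $d^{-1/2}$, then
\[
\cE(\psi)\geq(1-4\|\psi-\phi\|^2)\log d-\log4.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Mirsky's inequality, $\varepsilon:=\sum_{i>d}p_i\leq\|\psi-\phi\|^2$. We may assume $\varepsilon>0$. The entropy of $(p_i/\varepsilon)_{i>d}$ is bounded by its R\'enyi entropy of order $1/2$, hence by $\cS_{1/2}(\psi)-\log\varepsilon$. Therefore $\cE(\psi)\leq\log2+\log d+\varepsilon\cS_{1/2}(\psi)-\varepsilon\log\varepsilon$.

(b) If $p_i>4/d$, then $s_i(\psi)-s_i(\phi)\geq\frac12\sqrt{p_i}$. Thus these $p_i$ have sum at most $4\|\psi-\phi\|^2$. All others satisfy $-\log p_i\geq\log d-\log4$.
\end{proof}

\section{Proof of the sharp entanglement bounds}\label{sec:3}

\subsection{Local energy estimates}

\begin{defn}
Let $n\in\N_0$ and $R\in\N$. A configuration is \emph{$(n,R)$-spread} if it has $n+1$ defects whose distances from each other and from $\{\frac12,L+\frac12\}$ are at least $R$.
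\end{defn}

\begin{prop}\label{prop:cluster}
For every $n\in\N_0$ and $\varepsilon>0$ there is $R$, independent of $L$, such that the following holds for all $f$ supported on $(n,R)$-spread configurations.
\begin{itemize}
\item[(a)] We have $\langle f,H_Lf\rangle\geq(T_{n+1}-\varepsilon)\|f\|^2$.
\item[(b)] If $\kappa>g$ and $f$ vanishes on $\MM_L^{n+1}$, then $\langle f,H_Lf\rangle\geq(T_{n+1}+\delta_0-\varepsilon)\|f\|^2$, where $\delta_0:=\min\{g/2,\,g/\Delta,\,\kappa-g\}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: Localization.} We look for a grid $s+R\Z$ that avoids all defects. Let $R\geq16$. For $\mm\neq0$, the set $D=D(\mm)$ is not empty, and we define
\[
\theta_0(\mm):=\sqrt R\,(|D|-R^{1/4})_+,\qquad\theta_s(\mm):=\dist(s+R\Z,D)-\tfrac12\quad(s=1,\dots,R).
\]
A hop changes $\theta_0$ by at most $2\sqrt R$ and every other $\theta_s$ by at most one. Hence the vector $\theta=(\theta_s)_{s=0}^R$ satisfies $|\nabla\theta|\leq\sqrt{5R}$. If $|D|>2R^{1/4}$, then $\theta_0\geq R^{3/4}$. Otherwise, the defects leave a gap of length at least $R^{3/4}/2$ modulo $R$, so that $\theta_s\geq R^{3/4}/4-1$ for some $s$. In both cases, $|\theta|\geq R^{3/4}/8$. Thus $\chi:=\theta/|\theta|$ satisfies $|\nabla\chi|\leq CR^{-1/4}$. By \eqref{eq:IMS} and Lemma \ref{lem:local},
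\[
\sum_{s=0}^R\langle\chi_sf,H_L\chi_sf\rangle\leq(1+CR^{-1/2})\langle f,H_Lf\rangle.
\]
It therefore suffices to prove (a) and (b) with $\varepsilon=0$ for each $\chi_sf$, when $R$ is large. For $s=0$, this follows from $H_L\geq\frac g2|D|$, since $|D|>R^{1/4}$ on $\supp\chi_0$.

\emph{Step 2: Cells.} Fix $s\geq1$ and call the intervals $[s+jR,s+(j+1)R]$, $j\in\Z$, \emph{cells}. On $\supp\chi_s$, no defect touches a grid site, so each grid site carries $0$ or $2J$ particles. Divide $\supp\chi_s$ into classes according to the values at the grid sites and the particle numbers in the cells. Since hops occur only across defects, $H_L$ has no matrix elements between different classes. We may thus consider a unit vector $u$ supported on the part of $\supp(\chi_sf)$ in one class.

Call a cell \emph{active} if it contains a defect, a \emph{wall} if its two end values differ, and \emph{interior} if it is contained in $[1,L]$. These properties depend only on the class. Walls are active, and their number is even. Since the configurations are spread, there are at least $n+1$ active interior cells.

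The energy $\langle u,H_Lu\rangle$ is the sum over the cells of their non-negative \emph{costs} $\sum_x\langle u,h_xu\rangle$, where $x+\frac12$ runs over the bonds of the cell. By \eqref{eq:loc1}, every active cell costs at least $g/2$. An active cell which is not a wall contains at least two defects and costs at least $g$. An interior wall costs at least $\kappa$, as one sees by summing \eqref{eq:loc2}.

\emph{Step 3: Proof of (a).} Let there be $k$ interior walls and $p$ other active interior cells, so that $p+k\geq n+1$. If $k$ is even, the total cost is at least $pg+k\kappa\geq T_{p+k}$. If $k$ is odd, there is a further wall. Since $\kappa>g/2$, the total cost is then at least
\[
pg+k\kappa+g/2\geq(p+1)g+(k-1)\kappa\geq T_{p+k}.
\]

\emph{Step 4: Proof of (b).} Select $n+1$ active interior cells. Each costs at least $g$. If there is another active cell, we gain $g/2$, and if a selected cell is a wall, we gain $\kappa-g$. In the remaining case there are no walls, all grid sites are empty, and all particles lie in the selected cells. As the particle number is not $n+1$, one of these cells contains at least two particles.

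If $J=1/2$, this cell costs at least $g+g/\Delta$, by Lemma \ref{lem:droplet}(a) applied for each fixed configuration outside the cell. Let $J\geq1$. If the cell contains three or more defects, then $\sum v\geq3J$ over its bonds. If it contains exactly two, then either its particles sit on a single site and $\sum v\geq4J$, or they form a fully occupied block and $\sum v=4J^2\geq4J$. By \eqref{eq:loc1}, the cell costs at least $3g/2$.
\end{proof}

\subsection{Estimates using profiles and geometric series}

\begin{defn}
An \emph{$n$-profile} is a pair $(Y,\sigma)$ of the following kind. The set $Y$ consists of $\frac12$, $L+\frac12$ and at most $n$ half-integers between them. The function $\sigma:\Lambda_L\to\{0,2J\}$ is constant between consecutive points of $Y$. We define
\[
F_n(\mm):=\min_{(Y,\sigma)}\ \sum_{x\in\Lambda_L}\dist(x,Y)\,|\mm(x)-\sigma(x)|,
\]
where the minimum is taken over all $n$-profiles.
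\end{defn}

\begin{lemma}\label{lem:F}
We have $|\nabla F_n|\leq1$. If $\mm$ is not $(n,R)$-spread, then $F_n(\mm)\leq4J(n+2)R^2$.
\end{lemma}

\begin{proof}
For a fixed profile, the sum equals $\sum_x\varphi(x)(\mm(x)-\sigma(x))$, where $\varphi(x)=\dist(x,Y)$ if $\sigma(x)=0$ and $\varphi(x)=-\dist(x,Y)$ otherwise. Where $\varphi$ changes sign, its two values are $\pm\frac12$. Thus $|\varphi(x+1)-\varphi(x)|\leq1$, and a hop changes the sum by at most one. This property is inherited by the minimum.

If $\mm$ is not spread, form $Y$ from $\{\frac12,L+\frac12\}$ and a maximal set of defects at distance at least $R$ from each other and from these two points. This set has at most $n$ elements, and every defect is within distance $R-1$ of $Y$. Between consecutive points of $Y$, the sites with $\dist(x,Y)>R$ therefore form a possibly empty interval on which $\mm$ is identically $0$ or identically $2J$. Let $\sigma$ take this value between the two points. Then at most $2R(n+2)$ sites contribute to the sum, each at most $2JR$.
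\end{proof}

\begin{cor}\label{cor:decay}
Let $\psi\in\ran Q_E$ with $\|\psi\|\leq1$. Assume either that $E<T_{n+1}$, or that $\kappa>g$, $E=T_{n+1}$ and $\psi$ vanishes on $\MM_L^{n+1}$. Then $\|e^{\mu F_n}\psi\|\leq C$ for a constant $\mu>0$.
\end{cor}

\begin{proof}
Take $R$ from Proposition \ref{prop:cluster} with $\varepsilon$ small, and let $F=(F_n-4J(n+2)R^2)_+$. By Lemma \ref{lem:F}, Theorem \ref{thm:agmon} applies with $\mathbf S=\MM_L$ or $\mathbf S=\MM_L\setminus\MM_L^{n+1}$, respectively.
\end{proof}

\begin{lemma}\label{lem:rank}
For each $\gamma>0$ there is $C_\gamma$ such that $\rk f\leq C_\gamma e^{\gamma t}\Phi_n$ whenever $t\geq0$ and $f$ is supported in $\{F_n\leq t\}$.
\end{lemma}

\begin{proof}
Choose a minimizing profile for each configuration, and write $f=\sum_{a=0}^nf_a$ according to the value of $a=|Y\cap(1,\ell)|$. We count the non-zero rows of $f_a$. Let $Y':=(Y\cap(0,\ell))\cup\{\ell+\frac12\}$. There are at most $\ell^a$ choices for $Y'$, and then at most $2^{a+1}$ choices for $\sigma$ on $\Lambda_\ell$. Since $\dist(x,Y')\leq\dist(x,Y)$ on $\Lambda_\ell$, the restriction of $\mm$ to $\Lambda_\ell$ satisfies $\sum_{x\leq\ell}\dist(x,Y')|\mm(x)-\sigma(x)|\leq t$. For given $Y'$ and $\sigma$, the number of such restrictions is at most
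\[
e^{\gamma t}\prod_{x\in\Lambda_\ell}\big(1+2Je^{-\gamma\dist(x,Y')}\big)\leq e^{\gamma t}\exp\Big(\frac{4J(n+2)}{1-e^{-\gamma}}\Big).
\]
So $f_a$ has at most $C_\gamma e^{\gamma t}\ell^a$ non-zero rows. As $|Y\cap(\ell+1,L)|\leq n-a$, it likewise has at most $C_\gamma e^{\gamma t}(\ell')^{n-a}$ non-zero columns. Hence $\rk f_a\leq C_\gamma e^{\gamma t}\Phi_n$, and we sum over $a$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $E<T_{n+1}$ and $\alpha\in(0,1)$. For every $W$ and every normalized $\psi\in\ran Q_E$, we have $\cE(\psi)\leq\cS_\alpha(\psi)\leq\log\Phi_n+C$.
\end{prop}

\begin{proof}
By monotonicity, we may assume $\alpha\leq1/2$. For $t\in\N_0$, let $\psi_t$ be the restriction of $\psi$ to $\{t-1<F_n\leq t\}$. Corollary \ref{cor:decay} gives $\|\psi_t\|\leq Ce^{-\mu t}$. Subadditivity, H\"older's inequality and Lemma \ref{lem:rank} with $\gamma=\alpha\mu$ yield
\[
\sum_is_i(\psi)^{2\alpha}\leq\sum_{t\geq0}(\rk\psi_t)^{1-\alpha}\|\psi_t\|^{2\alpha}\leq C\Phi_n^{1-\alpha}\sum_{t\geq0}e^{-\alpha\mu t}.\qedhere
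\]
\end{proof}

\subsection{Lower bounds from magnons and kinks}\label{sec:lower}

As in the Ising limit \cite{ARFS}, we start from maximally entangled vectors. At finite $\Delta$, these have to be built from magnons and kinks and then projected onto the spectral subspace.

Consider partitions of $\Lambda_\ell$ and $\Lambda_\ell^c$ into a total of at most $n$ intervals $I$, each of length at least three. To each interval we assign a pair of \emph{end values} and an operator $H_I$. Identifying $I$ with $\{1,\dots,s\}$, the possibilities are:
\begin{itemize}
\item end values $(0,0)$, with $H_I=\sum_{x=1}^{s-1}h_x+J(\cN_1+\cN_s)$;
\item for $J=1/2$ only, end values $(0,1)$ or $(1,0)$, with $H_I$ given by \eqref{eq:Hkink} or by its mirror image, respectively.
\end{itemize}
We require that the values agree at adjacent ends of neighboring intervals, and that they vanish at the sites $1$ and $L$. Let $\cA\subset\MM_L$ be the set of configurations which take all assigned end values. Then
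\begin{equation}\label{eq:decouple}
H_L=H'+B,\quad\mbox{where}\quad H':=\sum_IH_I,\quad\|B\|\leq C,\quad B\,\ell^2(\cA)=\{0\}.
\end{equation}
Indeed, $B$ consists of the bonds between the intervals and of fields at their ends, and each of these terms annihilates $\ell^2(\cA)$.

\begin{prop}\label{prop:lower}
Let $E>T_n$ and $W=0$. Then there is a normalized $\psi\in\ran Q_E$ with $\cE(\psi)\geq\log\Phi_n-C$.
\end{prop}

\begin{proof}
We may assume that $n\geq2$ and that $\lambda$ is large, since otherwise $\Phi_n$ is bounded and the empty configuration will do. Let $a\in\{1,\dots,n-1\}$ attain the maximum in $\Phi_n$. Divide $\Lambda_\ell$ into $a$ and $\Lambda_\ell^c$ into $n-a$ intervals of almost equal length. Write $T_n=pg+2q\kappa$ with $p+2q=n$; here $q>0$ only if $J=1/2$. The first $2q$ intervals receive the end values $(0,1)$ and $(1,0)$ in alternation, and the others receive $(0,0)$. Fix $E'\in(T_n,E)$.

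On an interval of length $s$ with end values $(0,0)$, the one-particle eigenfunctions of $H_I$ and their eigenvalues are
\[
\sqrt{\frac2{s+1}}\,\sin\frac{\pi kx}{s+1}\quad\mbox{and}\quad2J-\frac{2J}\Delta\cos\frac{\pi k}{s+1}\qquad(k=1,\dots,s).
\]
We keep those with eigenvalue at most $g+(E'-T_n)/n$. On the other intervals, we keep the eigenvectors from Lemma \ref{lem:kink}. In this way, each $I$ carries between $c|I|$ and $|I|$ orthonormal eigenvectors. In each of them, an end site deviates from its assigned value with probability at most $C/\lambda$.

Taking tensor products, we obtain orthonormal vectors $\xi_1,\dots,\xi_d$ on $\Lambda_\ell$ and $\zeta_1,\dots,\zeta_d$ on $\Lambda_\ell^c$, where $c\Phi_n\leq d\leq\Phi_n$. Each $\xi_k\otimes\zeta_k$ is an eigenvector of $H'$ with eigenvalue in $[0,E']$. Let $P$ be the projection onto the span of these $d$ vectors. The two reduced states of a unit vector in $\ran P$ are mixtures of the $\xi_k$ and of the $\zeta_k$, respectively. Such a vector therefore gives probability at most $C/\lambda$ to $\MM_L\setminus\cA$, and \eqref{eq:decouple} implies $\|BP\|\leq C\lambda^{-1/2}$.

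We now use the argument of Davis and Kahan \cite{DK}. With $\overline Q:=1-Q_E$,
\[
E\|\overline QP\|\leq\|H_L\overline QP\|=\|\overline Q(H'+B)P\|\leq E'\|\overline QP\|+\|BP\|,
\]
so that $\|\overline QP\|\leq C\lambda^{-1/2}$. Let $\phi:=d^{-1/2}\sum_k\xi_k\otimes\zeta_k$ and $\psi:=Q_E\phi/\|Q_E\phi\|$. Then $\|\psi-\phi\|^2\leq C/\lambda$. Since $\log d\leq n\log\lambda$, Lemma \ref{lem:entropy}(b) gives $\cE(\psi)\geq\log d-C$.
\end{proof}

\subsection{Threshold energies}

The two regimes behave differently at the thresholds. In the magnon regime, $n+1$ separated particles of total energy at most $T_{n+1}$ have almost no kinetic energy. Their wave function thus varies slowly, and the prefactor keeps its lower value.

\begin{prop}\label{prop:magnonthr}
Let $\kappa>g$, $n\geq1$ and $E=T_{n+1}$. For every $W$ and every normalized $\psi\in\ran Q_E$, we have $\cE(\psi)\leq\log\Phi_n+C\log\log(\lambda+2)$.
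\end{prop}

\begin{proof}
By reflection, we may assume $\lambda=\ell$, and we may assume that $\ell$ is large. Put $N:=n+1$ and $\tau:=\log\ell$. Proposition \ref{prop:upper} gives $\cS_{1/2}(\psi)\leq N\tau+C$. By Lemma \ref{lem:entropy}(a), it suffices to approximate $\psi$, up to an error $C/\tau$ in norm, by a vector of rank at most $\tau^C\Phi_n$.

Let $\psi_N$ be the restriction of $\psi$ to $\MM^N_L$. By Corollary \ref{cor:decay}, restricting $\psi-\psi_N$ to $\{F_n\leq\mu^{-1}\log\tau\}$ causes an error of at most $C/\tau$. By Lemma \ref{lem:rank}, the result has rank at most $C\tau\Phi_n$. It remains to approximate $\psi_N$.

\emph{Step 1: Decomposition into scales.} Describe the configurations in $\MM_L^N$ by their particle positions $X=(x_1\leq\dots\leq x_N)$, and let $r(X):=\min_i(x_{i+1}-x_i)$. Then $|\nabla r|\leq1$. If $f$ is supported in $\{r\geq2\}$, we extend it by zero to $\Lambda_L^N$. Since $\beta\geq g/2$ and $E=Ng$, formula \eqref{eq:schr} gives
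\begin{equation}\label{eq:kinetic}
\langle f,(H_L-E)f\rangle\geq\frac J\Delta\,\mathcal K(f),\qquad\mathcal K(f):=\sum_{\{X,X'\}}|f(X)-f(X')|^2,
\end{equation}
where the sum runs over the nearest neighbor edges of $\Lambda_L^N$.

Let $k:=\lceil\log_2\ell\rceil$. Let $\chi_1,\dots,\chi_k$ be the functions of $r$ which linearly interpolate the values $\chi_j(2^i)=\delta_{ij}$, $1\leq i\leq k$, and are constant on $[0,2]$ and on $[2^k,\infty)$. Their sum is one. Fix $j$ and put $R:=2^j$. Then $|\nabla\chi_j|\leq2/R$. Moreover, $\chi_j$ vanishes for $r\leq R/2$ if $j>1$, and for $r\geq2R$ if $j<k$.

Partition each of $\Lambda_\ell$ and $\Lambda_\ell^c$ into intervals of length $b:=\lceil R/\tau^3\rceil$ and at most one shorter interval. The products of these intervals partition $\Lambda_L^N$ into boxes. Let $\Pi$ denote averaging over the boxes.

\emph{Step 2: Approximation on one scale.} We claim that there is $f_j$ supported in $\supp\chi_j$ with
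\begin{equation}\label{eq:onescale}
\|\chi_j\psi_N-\Pi f_j\|\leq C\tau^{-2}.
\end{equation}
If $R\leq\tau^3$, then $b=1$ and we take $f_j=\chi_j\psi_N$. Otherwise, let
\[
\delta:=(\tau/R)^2,\qquad\psi':=Q_{E-\delta}\psi_N,\qquad\psi'':=\psi_N-\psi',\qquad f_j:=\chi_j\psi''.
\]
By \eqref{eq:kinetic}, Theorem \ref{thm:agmon} applies at the energy $E-\delta$ with $\mathbf S=\MM_L^N$ and $F=(r-1)_+$. It gives $\|\chi_j\psi'\|\leq2e^{-c\tau/4}$. On the other hand, $\|(H_L+W-E)\psi''\|\leq\delta$, and $|D|\leq2N$ on $\MM_L^N$. Hence \eqref{eq:kinetic} and \eqref{eq:IMS} give
\[
\frac J\Delta\,\mathcal K(f_j)\leq\langle f_j,(H_L+W-E)f_j\rangle\leq\delta+\frac C{R^2}\leq\frac{C\tau^2}{R^2}.
\]
The Poincar\'e inequality on the boxes now yields $\|f_j-\Pi f_j\|\leq b\,\mathcal K(f_j)^{1/2}\leq C\tau^{-2}$. This proves \eqref{eq:onescale}.

\emph{Step 3: Ranks.} Let $\phi_j$ be the restriction of $\Pi f_j$ to $\MM_L^N\subset\Lambda_L^N$. This restriction increases neither the error in \eqref{eq:onescale} nor the ranks estimated below. Every box which meets $\supp f_j$ lies in $\Lambda_\ell^a\times(\Lambda_\ell^c)^{N-a}$ for some $a$. On this set, we regard $\Pi f_j$ as a matrix with rows indexed by $(x_1,\dots,x_a)$. A row depends only on the intervals containing $x_1,\dots,x_a$, and similarly for columns.

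If $j=k$, then $\Lambda_\ell$ consists of at most $\tau^3+1$ intervals, so $\rk\phi_k\leq C\tau^{3N}$.

If $j<k$, each box meeting $\supp f_j$ contains a point with $0\leq x_{i+1}-x_i<2R$ for some $i$. Choose one such $i$ for each box, and split $\Pi f_j$ according to $(a,i)$. If $i\leq a$, the $i$-th interval of the box lies within distance $2R$ of the next one (for $i<a$) or of the cut (for $i=a$). This leaves at most $C\tau^3$ choices for it. The corresponding piece thus has at most $C\tau^3\ell^{a-1}$ distinct non-zero rows, and it has $(\ell')^{N-a}$ columns. If $i>a$, the piece has $\ell^a$ rows and, for the same reason, at most $C\tau^3(\ell')^{N-a-1}$ distinct non-zero columns. In both cases the exponents add up to $n$, and so $\rk\phi_j\leq C\tau^3\Phi_n$.

Since $k\leq C\tau$, the sum $\sum_j\phi_j$ is the required approximation of $\psi_N$.
\end{proof}

In the kink regime, the opposite happens. By Lemma \ref{lem:droplet}(b), two distant kinks can lower their energy by an exponentially small amount, and this suffices for the prefactor to take its upper value.

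\begin{prop}\label{prop:kinkthr}
Let $\kappa\leq g$ and $n\geq2$. Then
\[
\liminf_{L\to\infty}\cE_{\max}(T_n,\ell,L)\geq(n-1)\log\ell-C.
\]
\end{prop}

\begin{proof}
Here $J=1/2$, and we may assume that $\ell$ is large. For $\cA\subset\MM_L$, let $H_\cA$ be the compression of $H_L$ to $\ell^2(\cA)$. If $W$ equals $0$ on $\cA$ and $t$ elsewhere, then $(H_L+W+1)^{-1}\to(H_\cA+1)^{-1}\oplus0$ as $t\to\infty$. Since the EE is continuous, it suffices to find $\cA$ and a unit vector with the required entropy in the spectral subspace of $H_\cA$ for $[0,T_n)$.

\emph{Case 1: $n=2$.} Let $L\geq2\ell$ and let $M$ be as in Lemma \ref{lem:droplet}. Consider the positive multiples $k$ of $M$ with $(M+1)(2k-1)\leq\ell/2$. Their number is $d\geq c\ell$. Let $\cA$ be the union over these $k$ of the sets of $(2k-1)$-particle configurations with $\ell<x_k\leq\ell+M$. The trial state $u_{2k-1,\ell}$ shows that $H_\cA$ has a normalized $(2k-1)$-particle eigenvector $\psi_k$ with eigenvalue less than $2\kappa=T_2$.

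On $\supp\psi_k$, the number of particles in $\Lambda_\ell$ lies in $[k-M,k-1]$, and the number in $\Lambda_\ell^c$ lies in $[k,k+M-1]$. Hence different $\psi_k$ occupy disjoint sets of rows and disjoint sets of columns. All singular values of $d^{-1/2}\sum_k\psi_k$ are therefore at most $d^{-1/2}$, and its EE is at least $\log d$.

\emph{Case 2: $n\geq3$.} We use the setting of Section \ref{sec:lower}. Let $q:=\lfloor(n-1)/2\rfloor\geq1$. If $n$ is odd, divide $\Lambda_\ell$ into $q$ intervals with end values $(0,0)$, and give $\Lambda_\ell^c$ the end values $(0,0)$. If $n$ is even, divide $\Lambda_\ell$ into $q$ intervals with end values $(0,0)$ followed by one with $(0,1)$, and give $\Lambda_\ell^c$ the end values $(1,0)$. The intervals in $\Lambda_\ell$ are taken to have length at least $\ell/(2n)$. Let $\cA$ be as in \eqref{eq:decouple}. Then $H_\cA=\sum_I\widehat H_I$, where $\widehat H_I$ is the compression of $H_I$ to the configurations with the assigned end values. These operators act on different tensor factors.

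Let $I\subset\Lambda_\ell$ have end values $(0,0)$. Consider the vectors $u_{N,y}$ with $N\in[3,\varepsilon\ell]$ odd and $y\in(M+1)\Z$ in the middle third of $I$. If the constant $\varepsilon\in(0,1/(6n))$ is small enough, all their particles lie strictly inside $I$. Their supports are pairwise disjoint and non-adjacent. By the min-max principle, $\widehat H_I$ has at least $c\ell^2$ eigenvalues not exceeding $2\kappa-\frac\kappa2e^{-\eta\varepsilon\ell}$.

Let $I$ have length $s$ and different end values. Let $u$ be one of the vectors from Lemma \ref{lem:kink}, and let $\hat u$ be its restriction to the assigned end values. Since $(H_I-\kappa)u=0$,
\[
\langle\hat u,(H_I-\kappa)\hat u\rangle=\langle u-\hat u,(H_I-\kappa)(u-\hat u)\rangle\leq Cse^{-\eta s/3}.
\]
These vectors lie in different sectors, so $\widehat H_I$ has at least $cs$ eigenvalues not exceeding $\kappa+Cse^{-\eta s/3}$.

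As $q\geq1$ and $\varepsilon<1/(6n)$, the operator $\sum_{I\subset\Lambda_\ell}\widehat H_I$ has $d\geq c\ell^{n-1}$ orthonormal eigenvectors $\xi_k$ with eigenvalues strictly less than $(n-1)\kappa$. They do not depend on $L$. For any $\varepsilon'>0$ and all large $L$, the operator $\widehat H_{\Lambda_\ell^c}$ has $d$ orthonormal eigenvectors $\zeta_k$ with eigenvalues less than $T_n-(n-1)\kappa+\varepsilon'$. For even $n$ this was just shown. For odd $n$ it follows from the one-particle eigenvalues $1-\Delta^{-1}\cos(\pi k/(\ell'-1))$, which tend to $g$. If $\varepsilon'$ is small enough, $d^{-1/2}\sum_k\xi_k\otimes\zeta_k$ lies in the required subspace, and its EE is $\log d$.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{thm:main}
Let $J\in\{1/2,1,3/2,\dots\}$, $1<\Delta<\infty$ and $\beta\geq g/2$.
\begin{itemize}
\item[(i)] If $T_n<E<T_{n+1}$ for some $n\in\N_0$, there is $C$ such that for all $1\leq\ell<L$,
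\[
\Big|\,\cE_{\max}(E,\ell,L)-\max_{a\in\{0,\dots,n\}}\min\{a\log\ell,\,(n-a)\log(L-\ell)\}\Big|\leq C.
\]
This remains true if the supremum is restricted to $W=0$, and if the EE is replaced by a R\'enyi entropy of any order $\alpha\in(0,1)$.
\item[(ii)] For every $E\geq0$, with $\Gamma$ given by \eqref{eq:Gamma},
\[
\lim_{\ell\to\infty}\,\liminf_{L\to\infty}\,\frac{\cE_{\max}(E,\ell,L)}{\log\ell}
=\lim_{\ell\to\infty}\,\limsup_{L\to\infty}\,\frac{\cE_{\max}(E,\ell,L)}{\log\ell}=\Gamma(E).
\]
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{prop:upper} and \ref{prop:lower} and from $\cS_\alpha\geq\cE$.

For (ii), suppose first that $E<T_2$. Then $\Gamma(E)=0$, and $\cE_{\max}$ is bounded by Proposition \ref{prop:upper} with $n=1$. Now let $E\geq T_2$, and recall \eqref{eq:PhilargeL}.

In the magnon regime, choose $n\geq1$ with $T_n<E\leq T_{n+1}$. By Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:magnonthr}, both limits equal $n-1=\lceil E/g\rceil-2$.

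In the kink regime, choose $n\geq2$ with $T_n\leq E<T_{n+1}$. By Propositions \ref{prop:upper}, \ref{prop:lower} and \ref{prop:kinkthr}, both limits equal $n-1$. Of the $n$ thresholds in $(0,E]$, exactly $\lfloor\frac E{2\kappa}\rfloor$ have even index and $\lfloor\frac{E-g}{2\kappa}\rfloor+1$ have odd index. Hence $n-1=\Gamma(E)$.
\end{proof}

\begin{remark}
Let $J=1/2$ and consider the range $E<(K+1)g$ of \cite{ARFS}. The prefactor $2K-1$ obtained there is optimal if and only if $T_{2K}<(K+1)g$, that is, if and only if $\Delta>(2K^2+2K+1)/(2K+1)$. For $\Delta\leq5/3$, the optimal prefactor is $K-1$. In particular, for such $\Delta$ and every $E<2g$, a strict area law holds without any disorder.
\end{remark}

\begin{remark}
At $\Delta=1$ we have $g=0$. The proof of Proposition \ref{prop:lower}, with end values $(0,0)$ on all intervals, then works for every $E>0$ and every $n$. Thus $\liminf_{L\to\infty}\cE_{\max}(E,\ell,L)/\log\ell$ tends to infinity with $\ell$.
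\end{remark}

\begin{remark}
At the thresholds themselves, we determine the prefactor but do not claim the full strength of (i). The bound in Proposition \ref{prop:magnonthr} has a doubly logarithmic error, and the states in Proposition \ref{prop:kinkthr} use a non-zero background potential.
\end{remark}

\appendix
\section{Auxiliary results concerning kinks and droplets}\label{app}

In this appendix $J=1/2$, so that $2\kappa=\tanh\eta$.

\subsection{Proof of Lemma \ref{lem:kink}}

\begin{proof}
The operator \eqref{eq:Hkink} equals $\kappa+\sum_{x=1}^{s-1}[h_x-\kappa(\cN_{x+1}-\cN_x)]$. By \eqref{eq:matrices}, each term of the sum annihilates the $N$-particle function
\[
u(x_1,\dots,x_N):=e^{-\eta|\nu|},\quad\mbox{where}\quad\nu_i:=s-N+i-x_i\quad\mbox{and}\quad|\nu|:=\sum_i\nu_i.
\]
Here $\nu_1\geq\dots\geq\nu_N\geq0$ is an integer partition, and the term $\nu=0$ shows $\|u\|\geq1$. If the site $1$ is occupied, then $|\nu|\geq s-N$. If the site $s$ is empty, then $|\nu|\geq N$. The probability in question is therefore at most
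\[
\sum_{|\nu|\geq s/3}e^{-2\eta|\nu|}\leq e^{-\eta s/3}\prod_{k=1}^\infty\frac1{1-e^{-\eta k}}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:droplet}}

\begin{proof}
We use the Bethe ansatz solution of zero momentum, cf.\ \cite{NSS}. For $N\geq2$, let $t_j:=x_{j+1}-x_j-1$ and
\[
f(X):=\prod_{j=1}^{N-1}a_j^{t_j},\qquad a_j:=\frac{\cosh((N/2-j)\eta)}{\cosh(N\eta/2)}\quad(j=0,\dots,N).
\]
Each hop $X\to X'$ contributes $\frac12(1-\Delta^{-1}f(X')/f(X))$ to $(H_\Z^Nf)(X)/f(X)$. The two hops into a gap with $t_j\geq1$ together contribute $1-(a_{j-1}+a_{j+1})/(2\Delta a_j)=0$. The outward hops of $x_1$ and $x_N$ together contribute
\[
e_N:=1-a_1/\Delta=2\kappa\tanh(N\eta/2).
\]
Hence $H_\Z^Nf=e_Nf$ pointwise. For finitely supported $u$, it follows that
\[
\langle u,(H^N_\Z-e_N)u\rangle=\frac1{2\Delta}\sum_{\{X,X'\}:X\sim X'}f(X)f(X')\Big|\frac{u(X)}{f(X)}-\frac{u(X')}{f(X')}\Big|^2\geq0.
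\]
Since $e_N\geq e_2=1-\Delta^{-2}$, this proves (a).

For (b), let $N=2k-1\geq3$, so that $a_{k-1}=a_k$. Let $u$ be the restriction of $f$ to $\{y<x_k\leq y+M\}$. In the coordinates $(x_k,t_1,\dots,t_{N-1})$, we find $\|u\|^2=MZ$, where $Z:=\prod_{j=1}^{N-1}(1-a_j^2)^{-1}$. By the eigenvalue equation, $\langle u,(H_\Z^N-e_N)u\rangle$ is the sum of $f(X)f(X')/(2\Delta)$ over the hops that leave $\supp u$. Such a hop moves $x_k$ to the right from $y+M$, which requires $t_k\geq1$, or to the left from $y+1$, which requires $t_{k-1}\geq1$. In both cases $f(X')=f(X)$, so the sum equals $a_k^2Z/\Delta$. Now $a_k^2\leq4\Delta e^{-\eta N}$ and $e_N\leq2\kappa(1-e^{-\eta N})$. For $M\geq4/\kappa$, we conclude that
\begin{equation}\label{eq:rayleigh}
\frac{\langle u,H_\Z^Nu\rangle}{\|u\|^2}=e_N+\frac{a_k^2}{M\Delta}\leq2\kappa-\kappa e^{-\eta N}.
\end{equation}

It remains to truncate $u$. With respect to the probability measure $u^2/\|u\|^2$, the $t_j$ are independent geometric random variables with ratios $a_j^2$. For $1\leq j<N$, we have $a_j\leq a_1=\Delta(1-e_N)\leq1/\Delta$ and $a_j\leq2e^{-\eta\min\{j,N-j\}}$. The expectation of $\Delta^{\sum_jt_j}$ is thus at most $\prod_{j=1}^{N-1}(1-a_j)^{-1}\leq C$, uniformly in $N$ and $M$. Hence the event $\sum_jt_j>MN$ has probability at most $C\Delta^{-MN}$.

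Let $u_{N,y}$ be the normalized restriction of $u$ to $\{\sum_jt_j\leq MN\}$. It has the required support. Since $\|H_\Z^N\|\leq2N$, its energy differs from the quotient in \eqref{eq:rayleigh} by at most $CN\Delta^{-MN/2}$. If $M$ is large enough, this is at most $\frac\kappa2e^{-\eta N}$ for all $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARFS} H.~Abdul-Rahman, C.~Fischbacher and G.~Stolz, \emph{Entanglement bounds in the XXZ quantum spin chain}, Ann.\ Henri Poincar\'e \textbf{21} (2020), arXiv:1907.11420.

\bibitem{ASW} F.~C.~Alcaraz, S.~R.~Salinas and W.~F.~Wreszinski, \emph{Anisotropic ferromagnetic quantum domains}, Phys.\ Rev.\ Lett.\ \textbf{75} (1995), 930--933.

\bibitem{BW} V.~Beaud and S.~Warzel, \emph{Bounds on the entanglement entropy of droplet states in the XXZ spin chain}, J.\ Math.\ Phys.\ \textbf{59} (2018), arXiv:1709.10428.

\bibitem{Bh} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.

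\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry}, Springer, 1987.

\bibitem{DK} C.~Davis and W.~M.~Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J.\ Numer.\ Anal.\ \textbf{7} (1970), 1--46.

\bibitem{FF} C.~Fischbacher and L.~Fisher, \emph{Entanglement entropy bounds for droplet states of the XXZ model on the strip}, arXiv:2305.00649.

\bibitem{FO} C.~Fischbacher and O.~Ogunkoya, \emph{Entanglement entropy bounds in the higher spin XXZ chain}, arXiv:2011.11977.

\bibitem{FSch} C.~Fischbacher and R.~Schulte, \emph{Lower bound to the entanglement entropy of the XXZ spin ring}, arXiv:2007.00735.

\bibitem{GA} S.~J.~Garratt and D.~A.~Abanin, \emph{Quantum matter is weakly entangled at low energies}, arXiv:2604.14143.

\bibitem{G} M.~Griesemer, \emph{Exponential decay and ionization thresholds in non-relativistic quantum electrodynamics}, J.\ Funct.\ Anal.\ \textbf{210} (2004), arXiv:math-ph/0206024.

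\bibitem{KNS} T.~Koma, B.~Nachtergaele and S.~Starr, \emph{The spectral gap for the ferromagnetic spin-$J$ XXZ chain}, Adv.\ Theor.\ Math.\ Phys.\ \textbf{5} (2001), arXiv:math-ph/0110017.

\bibitem{NSS} B.~Nachtergaele, W.~Spitzer and S.~Starr, \emph{Droplet excitations for the spin-$1/2$ XXZ chain with kink boundary conditions}, Ann.\ Henri Poincar\'e \textbf{8} (2007), arXiv:math-ph/0508049.

\end{thebibliography}

\end{document}
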